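\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Proper minimal surfaces with discrete spectrum]{Properly immersed minimal surfaces with discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a complete minimal disk, properly immersed in $\R^3$, whose Laplacian has discrete spectrum. Thus properness does not force the spectrum of a minimal submanifold to be $[0,\infty)$, or even to contain $0$. We also find the exact area growth at which this becomes possible. If $V(r)$ is the area inside the Euclidean ball of radius $r$, discrete spectrum requires $r^{-2}\log V(r)\to\infty$, and it occurs with arbitrarily slow divergence. A positive bottom of the spectrum occurs with $\log V(r)=O(r^2)$. Bounded curvature rules out both phenomena in $\R^3$, whereas in high codimension we obtain proper holomorphic embeddings of the hyperbolic plane that are almost isometric.
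\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Laplacian on minimal submanifolds that are properly immersed in Euclidean space. The model case is a flat $m$-plane, with spectrum $[0,\infty)$. A general minimal immersion $X\colon M^m\to\R^n$ shares with the plane the identity
\begin{equation}\label{1.1}
\Delta\lvert X\rvert^2=2m,
\end{equation}
so Brownian motion on $M$ needs on average the same time to leave a large Euclidean ball as it does on the plane. This suggests that a proper minimal submanifold might always have the spectrum of the plane, and under growth hypotheses there are theorems to that effect. Write
\[
V(r)=\vol\{p\in M : \lvert X(p)\rvert\le r\}.
\]
Lima--Mari--Montenegro--Vieira~\cite{LMMV16} proved that the spectrum is $[0,\infty)$ when the density $r^{-m}V(r)$ grows more slowly than every positive power of $r$ along a sequence. By Brooks's theorem~\cite{Brooks81}, $0$ lies in the essential spectrum whenever $V$ grows subexponentially; see also Ilias--Nelli--Soret~\cite{INS16}. These results leave open whether any hypothesis beyond properness is needed.

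For bounded immersions the picture is different. After Nadirashvili~\cite{Nadirashvili96} constructed complete minimal surfaces inside a ball, Yau~\cite{Yau00} asked whether the spectra of such surfaces are discrete. Bessa--Jorge--Montenegro~\cite{BJM10} and Bessa--Jorge--Mari~\cite{BJM15} proved this for large classes of them. Their arguments use bounded functions with a large positive Laplacian, and do not apply to surfaces that are proper in $\R^3$. Proper minimal surfaces of hyperbolic conformal type were constructed by Morales~\cite{Morales03} and Alarc\'on--L\'opez~\cite{AL12}, but hyperbolicity does not imply a spectral gap. We know of no earlier proper minimal submanifold of $\R^n$ whose spectrum was shown to omit $0$.

We show that properness is not enough, and that the answer is governed by growth on the Gaussian scale.

\begin{defn}
The \emph{Gaussian growth rate} of a proper minimal immersion is
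\[
\gamma=\liminf_{r\to\infty}\frac{\log V(r)}{r^2}\in[0,\infty].
\]
\end{defn}

Throughout, $M$ is connected and has no boundary, and immersions have no branch points. A proper immersion induces a complete metric, so $-\Delta$ is essentially self-adjoint on $C_c^\infty(M)$. We denote by $\lambda_0$ the bottom of its spectrum and by $\lambda_\ess\ge\lambda_0$ the bottom of its essential spectrum. The spectrum is \emph{discrete} if $\lambda_\ess=\infty$. In that case $L^2(M)$ has an orthonormal basis of eigenfunctions, with eigenvalues tending to infinity.

We first record what stands in the way of a spectral gap.

\begin{thm}\label{T1.1}
Let $X\colon M^m\to\R^n$ be a proper minimal immersion.
\begin{enumerate}[\rm (i)]
\item We have $\lambda_\ess\le m\gamma/2$. In particular, if the spectrum is discrete, then $r^{-2}\log V(r)\to\infty$.
\item If $m=2$, $n=3$ and the Gauss curvature is bounded, then $\lambda_\ess=0$.
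\end{enumerate}
\end{thm}

Our main result says that surfaces with a spectral gap exist as soon as the growth is of the order that Theorem~\ref{T1.1} requires. Let $\D$ be the open unit disk.

\begin{thm}\label{T1.2}
\begin{enumerate}[\rm (i)]
\item Let $h\colon[0,\infty)\to[1,\infty)$ be any function with $h(r)\to\infty$. There is a proper conformal minimal immersion $X\colon\D\to\R^3$ whose Laplacian has discrete spectrum and for which
\[
V(r)\le\exp\bigl(r^2h(r)\bigr)\quad\text{for all large } r.
\]
\item There is an absolute constant $C$ with the following property. For every $\lambda>0$ there is a proper conformal minimal immersion $X\colon\D\to\R^3$ with
\[
\lambda_0\ge\lambda,\qquad V(r)\le\exp(C\lambda r^2)\quad\text{for all large } r.
\]
\end{enumerate}
\end{thm}

By Theorem~\ref{T1.1}(ii), these surfaces have unbounded curvature. In higher codimension a second construction keeps the curvature almost constant, and it also identifies the best constant in Theorem~\ref{T1.1}(i). Put
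\[
\ell(z)=\log\frac1{1-\lvert z\rvert^2}.
\]

\begin{thm}\label{T1.3}
For every $\delta\in(0,1)$ there are $N$ and a proper holomorphic embedding $f\colon\D\to\C^N$, with Gauss curvature $K$, such that everywhere on $\D$
\begin{equation}\label{1.2}
\bigl\lvert(1-\lvert z\rvert^2)\lvert f'\rvert-1\bigr\rvert\le\delta,\qquad
\lvert K+4\rvert\le\delta,\qquad
\bigl\lvert\lvert f\rvert^2-\ell\bigr\rvert\le\delta(1+\ell).
\end{equation}
For this embedding, $\lambda_0\ge(1+\delta)^{-2}$ and $\gamma\le(1-\delta)^{-1}$. For every even $m$, the constant $m/2$ in Theorem~\ref{T1.1}{\rm(i)} is the smallest one valid for all $n$.
\end{thm}

By Calabi~\cite{Calabi53}, the hyperbolic plane has a holomorphic isometric embedding in Hilbert space, but in no $\C^N$. So one cannot take $\delta=0$.

\begin{remark}
The product of a surface from Theorem~\ref{T1.2}(ii) with $\R^{m-2}$ is a proper minimal hypersurface of $\R^{m+1}$ with $\lambda_0>0$. The proof of Theorem~\ref{T1.2}(i) also gives a properly embedded holomorphic disk in $\C^4$, hence an area-minimizing surface, with discrete spectrum; see Remark~\ref{R6.1}. We do not decide whether a properly \emph{embedded} minimal surface in $\R^3$ can have $\lambda_0>0$. Nor do we find the best constant in Theorem~\ref{T1.1}(i) for fixed $n$.
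\end{remark}

Several ideas in the proofs come from earlier work. Theorem~\ref{T1.1}(i) is an extrinsic version of Brooks's test function argument, and we claim no novelty for that method. Pushing the boundary of a minimal disk orthogonally to the position vector goes back to Nadirashvili~\cite{Nadirashvili96}. Doing so by adding a high power of $z$ to the spinor data is the Riemann--Hilbert method of Alarc\'on--Forstneri\v c~\cite{AF15}, developed further in \cite{ADFL15}. There, each new power is taken as large as necessary. What we add is a pointwise bound on the induced metric, and a cancellation in the normal component of the error which lets the powers form a fixed geometric progression. The first controls the spectrum and the second gives the optimal growth. In Theorem~\ref{T1.3} we compress Calabi's embedding by reusing directions for distant terms, as in Assouad's embedding theorem~\cite{Assouad83}. Orthogonality to the earlier scales is used for a related purpose by Tao~\cite{Tao21}.

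Section~\ref{S2} collects facts about the bottom of the spectrum, and Section~\ref{S3} sets up the spinor representation. Theorem~\ref{T1.1} is proved in Section~\ref{S4}. Section~\ref{S5} prepares the polynomials from which the examples are built, and Section~\ref{S6} contains the proofs of Theorems~\ref{T1.2} and~\ref{T1.3}.

\section{The bottom of the spectrum}\label{S2}

On a complete manifold, $\lambda_0$ is the infimum of the Rayleigh quotient over compactly supported Lipschitz functions. The decomposition principle (see Donnelly--Li~\cite{DL79}) gives
\begin{equation}\label{2.1}
\lambda_\ess=\sup_{\Omega\subset M\text{ compact}}\ \inf_{0\ne u\in\operatorname{Lip}_c(M\setminus\Omega)}
\frac{\int_M\lvert\nabla u\rvert^2}{\int_M u^2}.
\end{equation}
All our lower bounds will come from comparison with the hyperbolic metric.

\begin{lemma}\label{L2.1}
Let $b>0$ be smooth, and suppose that the metric $b(z)^2(1-\lvert z\rvert^2)^{-2}\lvert dz\rvert^2$ on $\D$ is complete. Then $\lambda_0\ge(\sup b)^{-2}$. If $b(z)\to0$ as $\lvert z\rvert\to1$, the spectrum is discrete.
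\end{lemma}

\begin{proof}
For the Euclidean Laplacian, the positive function $w=(1-\lvert z\rvert^2)^{1/2}$ satisfies
\[
-\Delta w=(2-\lvert z\rvert^2)(1-\lvert z\rvert^2)^{-3/2}\ge(1-\lvert z\rvert^2)^{-2}w.
\]
Multiplying by $u^2/w$ and integrating by parts gives Hardy's inequality
\[
\int_\D\lvert\nabla u\rvert^2\,dx\,dy\ge\int_\D\frac{u^2}{(1-\lvert z\rvert^2)^2}\,dx\,dy,
\qquad u\in\operatorname{Lip}_c(\D).
\]
The Dirichlet integral is conformally invariant. Hence the Rayleigh quotient of $u$ in the given metric is at least the infimum of $b^{-2}$ over the support of $u$. Both claims follow, the second by \eqref{2.1}.
\end{proof}

For upper bounds we use radial test functions. On a minimal submanifold their Rayleigh quotients are determined by $V$.

\begin{lemma}\label{L2.2}
Let $X\colon M^m\to\R^n$ be a proper minimal immersion, and put $t=\lvert X\rvert^2$ and $W(\tau)=V(\sqrt\tau)$. If $\eta$ is continuous, piecewise $C^1$ and compactly supported in $[0,\infty)$, then
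\[
\int_M\lvert\nabla(\eta\circ t)\rvert^2=2m\int_0^\infty\eta'^2\,W\,d\tau,
\qquad
\int_M(\eta\circ t)^2=-2\int_0^\infty\eta\eta'\,W\,d\tau.
\]
\end{lemma}

\begin{proof}
If $g$ is Lipschitz and vanishes for large arguments, Fubini's theorem gives $\int_M g\circ t=-\int_0^\infty g'W\,d\tau$. The choice $g=\eta^2$ yields the second identity. Now take $g(\tau)=\int_\tau^\infty\eta'^2$. By properness $g\circ t$ has compact support, so Green's formula and \eqref{1.1} give
\[
\int_M\eta'(t)^2\lvert\nabla t\rvert^2=-\int_M\nabla(g\circ t)\cdot\nabla t=2m\int_M g\circ t=2m\int_0^\infty\eta'^2\,W\,d\tau.\qedhere
\]
\end{proof}

\section{Spinor variables}\label{S3}

For $w=(w_1,w_2)\in\C^2$ let
\[
Q(w)=\bigl(w_1^2-w_2^2,\ i(w_1^2+w_2^2),\ 2w_1w_2\bigr)\in\C^3,
\]
and let $B$ be the symmetric bilinear map with $B(w,w)=Q(w)$. A dot denotes the complex bilinear extension of the scalar product of $\R^3$. Since $Q(w)\cdot Q(w)=0$ and $\lvert Q(w)\rvert^2=2\lvert w\rvert^4$, the vectors $\Re Q(w)$ and $\Im Q(w)$ are orthogonal, and both have length $\lvert w\rvert^2$. Consequently, for holomorphic $\Psi\colon\D\to\C^2$, the harmonic map
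\begin{equation}\label{3.1}
X_\Psi(z)=(0,0,1)+\Re\int_0^zQ(\Psi(\xi))\,d\xi
\end{equation}
pulls the Euclidean metric back to $\lvert\Psi\rvert^4\lvert dz\rvert^2$. If $\Psi$ has no zeros, $X_\Psi$ is a conformal minimal immersion. This is the Weierstrass representation.

We will need to resolve $Q$ along a given direction. For a unit vector $s=(u,v)\in\C^2$ define
\[
\nu(s)=\bigl(-2\Re(\bar uv),\ -2\Im(\bar uv),\ \lvert u\rvert^2-\lvert v\rvert^2\bigr),
\qquad [s,w]=uw_2-vw_1.
\]
Then $\nu\colon S^3\to S^2$ is the Hopf map. Note that $[s,s]=0$ and $\lvert[s,w]\rvert\le\lvert w\rvert$. Let $\T=\partial\D$, parametrized by arc length.

\begin{lemma}\label{L3.1}
Let $s,\tilde s\in\C^2$ be unit vectors and let $w,\tilde w\in\C^2$.
\begin{enumerate}[\rm (i)]
\item $\lvert\nu(s)\cdot B(w,\tilde w)\rvert\le\lvert w\rvert\,\lvert[s,\tilde w]\rvert+\lvert\tilde w\rvert\,\lvert[s,w]\rvert$. In particular $\nu(s)\cdot Q(s)=0$.
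\item $\lvert[s,\tilde s]\rvert=\frac12\lvert\nu(s)-\nu(\tilde s)\rvert$.
\item A smooth loop $\T\to S^2$ of speed at most $L$ lifts through $\nu$ to a smooth loop $\T\to S^3$ of speed at most $(L+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding both sides shows that
\[
\nu(s)\cdot Q(w)=2(\bar uw_1+\bar vw_2)(uw_2-vw_1)=2\langle w,s\rangle[s,w].
\]
Polarization gives (i). Part (ii) follows from the identities
\[
\lvert[s,\tilde s]\rvert^2=1-\lvert\langle\tilde s,s\rangle\rvert^2,\qquad
\nu(s)\cdot\nu(\tilde s)=2\lvert\langle\tilde s,s\rangle\rvert^2-1.
\]
For (iii), the horizontal lift has half the speed of the loop. After one turn it is multiplied by $e^{i\beta}$ for some $\lvert\beta\rvert\le\pi$. Multiplying it by $e^{-i\beta\theta/2\pi}$, where $\theta$ is the parameter, closes it up and adds at most $1/2$ to its speed.
\end{proof}

\section{Proof of Theorem 1.1}\label{S4}

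\begin{proof}[Proof of part \rm(i)]
Suppose that $m\gamma/2<\lambda<\lambda_\ess$, and choose $a$ with $\gamma/2<a<\lambda/m$. By \eqref{2.1} and Lemma~\ref{L2.2}, there is $t_0>0$ such that
\begin{equation}\label{4.1}
\int_0^\infty\eta'\,(m\eta'+\lambda\eta)\,W\,d\tau\ge0
\end{equation}
for all $\eta$ as in that lemma which vanish on $[0,t_0]$.

Let $S>t_0+1$ and $T>S+2$. Let $\eta$ vanish outside $[t_0,T]$, equal $1$ on $[t_0+1,S]$, equal $e^{-a(\tau-S)}$ on $[S,T-1]$, and interpolate linearly on the two remaining intervals. On $[S,T-1]$ the integrand in \eqref{4.1} is $-a(\lambda-ma)\eta^2W\le0$. Since $W$ is nondecreasing, \eqref{4.1} implies
\[
a(\lambda-ma)e^{-2a}\,W(S)\le(m+\lambda)W(t_0+1)+m\,e^{-2a(T-1-S)}W(T).
\]
Because $2a>\gamma$, the last term tends to $0$ along a sequence $T\to\infty$. Thus $W(S)$ is bounded independently of $S$. This is impossible, since $M$ has infinite volume by the monotonicity formula.
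\end{proof}

For the second part we use Xavier's theorem~\cite{Xavier84}: a complete immersed minimal surface in $\R^3$ which has bounded curvature and lies in a half-space is flat.

\begin{proof}[Proof of part \rm(ii)]
Suppose first that for some positive integer $j$, every $p\in M$ with $\lvert X(p)\rvert\ge j$ is within intrinsic distance $j$ of a point $q$ with $\lvert X(q)\rvert\le\lvert X(p)\rvert-1/j$. By iteration, every point of $\{\lvert X\rvert\le r\}$ is within distance $j(jr+1)$ of the compact set $\{\lvert X\rvert\le j\}$. The curvature is bounded, so by volume comparison $V$ grows at most exponentially. Hence $\gamma=0$, and part (i) applies.

If there is no such $j$, we obtain points $p_j$ with
\begin{equation}\label{4.2}
\lvert X(p_j)\rvert\ge j,\qquad \lvert X\rvert>\lvert X(p_j)\rvert-1/j\quad\text{on the intrinsic ball }B_j(p_j).
\end{equation}
Identify $T_{p_j}M$ isometrically with $\R^2$ and put $Y_j=X\circ\exp_{p_j}-X(p_j)$. Since $K\le0$, this is a minimal immersion of $\R^2$ whose metric dominates the Euclidean one. The second fundamental form $A$ satisfies $\lvert A\rvert^2=-2K$, so it is bounded, and by elliptic regularity so are all its covariant derivatives. Therefore a subsequence of the $Y_j$ converges smoothly on compact sets to a complete minimal immersion $Y$ of bounded curvature.

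We may assume that $X(p_j)/\lvert X(p_j)\rvert$ converges to a unit vector $e$. Then \eqref{4.2} gives $Y\cdot e\ge0$, so $Y$ is flat by Xavier's theorem. Thus, for each fixed $\rho$, the curvature tends to $0$ uniformly on $B_{2\rho}(p_j)$. By the Bishop--Gromov inequality,
\[
\vol B_{2\rho}(p_j)\le5\vol B_\rho(p_j)\quad\text{for large }j.
\]
The function $\min\{1,(2-\dist(\cdot,p_j)/\rho)_+\}$ then has Rayleigh quotient at most $5/\rho^2$, and its support leaves every compact set as $j\to\infty$. By \eqref{2.1}, $\lambda_\ess\le5/\rho^2$ for every $\rho$.
\end{proof}

\section{Some polynomial estimates}\label{S5}

The first lemma produces a polynomial which, along each radius, behaves like $z^N$ times a prescribed vector.

\begin{lemma}\label{L5.1}
Let $s\colon\T\to\C^2$ be a smooth loop of speed at most $L$, and let $N$ be a positive multiple of $8$. There is a polynomial $P\colon\C\to\C^2$ such that
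\[
\lvert P(r\zeta)-(r\zeta)^Ns(\zeta)\rvert\le C\frac LN\,r^{N/4},\qquad 0\le r\le1,\quad\zeta\in\T,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Convolve $s$ with a Jackson kernel, which is nonnegative and has integral $1$; see \cite[Chapter~7]{DeVoreLorentz}. This gives a Laurent polynomial $\sigma$, with exponents between $-N/4$ and $N/4$, such that $\lvert\sigma-s\rvert\le CL/N$ and $\lvert\sigma'\rvert\le L$ on $\T$. Let $P=z^N\sigma$. The maximum principle, applied to the polynomial $z^{N/4+1}\sigma'$, shows that $\lvert\sigma'(z)\rvert\le L\lvert z\rvert^{-N/4-1}$ for $0<\lvert z\rvert\le1$. Hence
\[
r^N\lvert\sigma(r\zeta)-\sigma(\zeta)\rvert\le L\,r^{N/4}(1-r)r^{N/2-1}\le\frac{2L}N\,r^{N/4},
\]
and the claim follows from the triangle inequality.
\end{proof}

For Theorem~\ref{T1.3} we split Calabi's embedding $z\mapsto(z^k/\sqrt k)_{k\ge1}$ into localized pieces, by the usual Littlewood--Paley construction. Fix a smooth real function $\chi$, supported in $[\frac12,2]$, with $\sum_{j\ge0}\chi(2^{-j}t)^2=1$ for $t\ge1$. An \emph{index} is a pair $\alpha=(j,\zeta)$, where $j\ge0$ is its \emph{level} and $\zeta^{2^{j+2}}=1$. Put
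\[
\varphi_\alpha(z)=2^{-(j+2)/2}\sum_{k\ge1}\chi(2^{-j}k)\,\frac{(\bar\zeta z)^k}{\sqrt k},
\qquad d_\alpha(z)=1+2^j\lvert z-\zeta\rvert.
\]
Writing $x_j=2^j(1-\lvert z\rvert)$, we have for $\lvert z\rvert\le1$ and each level $j$
\begin{equation}\label{5.1}
d_\alpha(z)\ge1+x_j,\qquad\sum_{\alpha\text{ of level }j}d_\alpha(z)^{-2}\le C.
\end{equation}
For $D\ge2$ and $z\in\D$, let $\mathcal N(z)$ be the set of indices $\alpha=(j,\zeta)$ with $x_j\ge1/D$ and $d_\alpha(z)\le D$.

\begin{lemma}\label{L5.2}
With constants depending only on $\chi$, the following hold.
\begin{enumerate}[\rm (i)]
\item On $\D$, $\sum_\alpha\lvert\varphi_\alpha\rvert^2=\ell$ and $\sum_\alpha\lvert\varphi_\alpha'\rvert^2=(1-\lvert z\rvert^2)^{-2}$.
\item For $q=0,1,2$ and $\lvert z\rvert\le1$, $\lvert\varphi_\alpha^{(q)}(z)\rvert\le C2^{jq}d_\alpha(z)^{-6}$.
\item For $q=1,2$ and $z\in\D$,
\[
\sum_\alpha\lvert\varphi_\alpha^{(q)}(z)\rvert\le\frac C{(1-\lvert z\rvert)^q},
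\qquad
\sum_{\alpha\notin\mathcal N(z)}\lvert\varphi_\alpha^{(q)}(z)\rvert\le\frac C{D(1-\lvert z\rvert)^q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The exponents $k$ occurring at level $j$ are distinct modulo $2^{j+2}$, so summation over $\zeta$ removes the cross terms. Summation over $j$ then leaves $\sum_k\lvert z\rvert^{2k}/k$ and $\sum_kk\lvert z\rvert^{2k-2}$, respectively.

(ii) We can write
\[
\varphi_\alpha^{(q)}(z)=\bar\zeta^q\,2^{jq-j}\sum_kG(2^{-j}k)(\bar\zeta z)^{k-q},
\qquad
G(t)=\frac{\chi(t)}{2\sqrt t}\prod_{0\le i<q}(t-i2^{-j}).
\]
The function $G$ and each of its derivatives are bounded uniformly in $j$. The sum is a polynomial with $O(2^j)$ bounded coefficients. Multiplying it by $(1-\bar\zeta z)^6$ replaces the coefficients by their sixth differences, which are $O(2^{-6j})$. These two bounds give (ii).

(iii) By (ii) and \eqref{5.1}, level $j$ contributes at most $Cx_j^q(1+x_j)^{-4}$ to $(1-\lvert z\rvert)^q\sum_\alpha\lvert\varphi_\alpha^{(q)}\rvert$. These numbers have a bounded sum, and those with $x_j<1/D$ sum to at most $C/D$. The indices of level $j$ with $d_\alpha(z)>D$ contribute at most $CD^{-1}x_j^q(1+x_j)^{-3}$, which also sums to at most $C/D$.
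\end{proof}

\section{Existence of spectral gaps}\label{S6}

We build the surface in stages. At stage $k$ the boundary curve is moved by a distance close to $\eps_k$, almost orthogonally to the position vector, so that $\lvert X\rvert^2$ increases by about $\eps_k^2$. Divergence of $\sum\eps_k^2$ will make the limit proper, and $\eps_k\to0$ will make its spectrum discrete.

Call a sequence \emph{admissible} if
\[
\eps_1=1,\qquad\tfrac12\eps_k\le\eps_{k+1}\le\eps_k,\qquad\sum_k\eps_k^2=\infty.
\]
Given such a sequence and a multiple $\Lambda\ge128$ of $8$, put
\[
N_k=\Lambda^k,\qquad R_k^2=1+\sum_{j=1}^k\eps_j^2,\qquad
c_k=\sqrt{(2N_k+1)\eps_k},\qquad a_k=\frac{\eps_k}{R_{k-1}}.
\]
The number $a_k$ measures the angle through which the position vector turns at stage $k$. We have $a_k\le a_1=1$ and $R_k\le\sqrt2R_{k-1}$. Thus, for $1\le j\le k$,
\begin{equation}\label{6.1}
\eps_j\le2^{k-j}\eps_k,\qquad a_j\le4^{k-j}a_k,\qquad c_j\le2(2/\Lambda)^{(k-j)/2}c_k.
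\end{equation}

\begin{lemma}\label{L6.1}
There is an absolute choice of $\Lambda$ such that, for every admissible sequence, there are polynomials $\psi_k\colon\C\to\C^2$ and smooth loops $s_k\colon\T\to S^3$, $k\ge1$, with the following properties. Put $\Psi_0=0$, $\Psi_k=\psi_1+\dots+\psi_k$ and $X_k=X_{\Psi_k}$. Then for $k\ge1$, $\zeta\in\T$ and $0\le r\le1$,
\begin{gather}
\nu(s_k(\zeta))=X_{k-1}(\zeta)/\lvert X_{k-1}(\zeta)\rvert,\label{6.2}\\
\lvert\psi_k(r\zeta)-c_k(r\zeta)^{N_k}s_k(\zeta)\rvert\le\Lambda^{-1/2}a_kc_k\,r^{N_k/4},\label{6.3}\\
\lvert X_k(\zeta)-X_{k-1}(\zeta)\rvert\le2\eps_k,\qquad
\tfrac12R_k^2\le\lvert X_k(\zeta)\rvert^2\le2R_k^2.\label{6.4}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $C$ denotes constants independent of $\Lambda$, $k$ and the sequence. We have $\lvert X_0\rvert=R_0=1$. Assume that all stages before the $k$-th have been constructed.

\emph{Step 1: choice of $\psi_k$.} By \eqref{6.3},
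\begin{equation}\label{6.5}
\lvert\psi_j(r\zeta)\rvert\le2c_jr^{N_j/4}
\end{equation}
for $j<k$. With \eqref{6.1} this gives
\begin{equation}\label{6.6}
\lvert\Psi_{k-1}\rvert\le C\Lambda^{-1/2}c_k\quad\text{on }\overline\D.
\end{equation}
The curve $X_{k-1}|_\T$ has speed $\lvert\Psi_{k-1}\rvert^2\le C\eps_kN_k/\Lambda$. Since $\lvert X_{k-1}\rvert\ge R_{k-1}/\sqrt2$ on $\T$, its radial projection to $S^2$ has speed at most $Ca_kN_k/\Lambda$. Moreover, $a_kN_k/\Lambda\ge(\Lambda/4)^{k-1}\ge1$. Lemma~\ref{L3.1}(iii) therefore provides a loop $s_k$ which satisfies \eqref{6.2} and has speed at most $Ca_kN_k/\Lambda$.

Apply Lemma~\ref{L5.1} to $s_k$ with $N=N_k$, and set $\psi_k=c_kP$. The left side of \eqref{6.3} is then at most $C\Lambda^{-1}a_kc_kr^{N_k/4}$. So \eqref{6.3} holds if $\Lambda$ is large, and \eqref{6.5} holds for $j=k$ as well.

\emph{Step 2: the displacement of the boundary.} Fix $\zeta\in\T$ and write $s=s_k(\zeta)$. On the radius $z=r\zeta$, decompose
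\[
\psi_k=p+e,\qquad p=c_kz^{N_k}s,
\]
so that $\lvert e\rvert$ is bounded by the right side of \eqref{6.3}. Then
\[
Q(\Psi_k)-Q(\Psi_{k-1})=Q(p)+E,\qquad E=2B(\Psi_{k-1},\psi_k)+B(\psi_k+p,e).
\]
Integration along the radius gives $X_k(\zeta)-X_{k-1}(\zeta)=U+U'$, where
\[
U=\eps_k\Re\bigl(\zeta^{2N_k+1}Q(s)\bigr),\qquad U'=\Re\int_0^1E\,\zeta\,dr.
\]
By Section~\ref{S3}, $\lvert U\rvert=\eps_k$ and $\nu(s)\cdot U=0$. By \eqref{6.3}, \eqref{6.5} and \eqref{6.6}, we have $\lvert E\rvert\le C\Lambda^{-1/2}c_k^2r^{N_k/4}$. Since $\int_0^1c_k^2r^{N_k/4}\,dr\le8\eps_k$, it follows that
\begin{equation}\label{6.7}
\lvert U'\rvert\le C\Lambda^{-1/2}\eps_k.
\end{equation}

\emph{Step 3: the normal component of the error.} The bound \eqref{6.7} is not sufficient, because $\nu(s)\cdot U'$ enters $\lvert X_k\rvert^2$ multiplied by a factor of size $R_{k-1}$. We gain an extra factor $a_k$ from the fact that the recent spinors $s_j(\zeta)$ are almost parallel to $s$.

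Let $j<k$. We use Lemma~\ref{L3.1}(ii), \eqref{6.2} and the inequality $\bigl\lvert x/\lvert x\rvert-y/\lvert y\rvert\bigr\rvert\le2\lvert x-y\rvert/\lvert x\rvert$, followed by \eqref{6.4} and \eqref{6.1}, to get
\[
\lvert[s,s_j(\zeta)]\rvert\le\frac{\lvert X_{k-1}(\zeta)-X_{j-1}(\zeta)\rvert}{\lvert X_{k-1}(\zeta)\rvert}
\le\frac C{R_{k-1}}\sum_{i=j}^{k-1}\eps_i\le C2^{k-j}a_k.
\]
By \eqref{6.3} and \eqref{6.1}, we then have on our radius
\[
\lvert[s,\psi_j]\rvert\le c_j\bigl(\lvert[s,s_j(\zeta)]\rvert+a_j\bigr)\le C(32/\Lambda)^{(k-j)/2}a_kc_k.
\]
Summing over $j<k$ gives $\lvert[s,\Psi_{k-1}]\rvert\le C\Lambda^{-1/2}a_kc_k$. Also $[s,\psi_k]=[s,e]$. Hence Lemma~\ref{L3.1}(i) yields
\begin{align*}
\lvert\nu(s)\cdot E\rvert
&\le2\lvert\Psi_{k-1}\rvert\,\lvert e\rvert+2\lvert\psi_k\rvert\,\lvert[s,\Psi_{k-1}]\rvert+2\lvert\psi_k+p\rvert\,\lvert e\rvert\\
&\le C\Lambda^{-1/2}a_kc_k^2\,r^{N_k/4}.
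\end{align*}
After integration this becomes
\begin{equation}\label{6.8}
\lvert\nu(s)\cdot U'\rvert\le C\Lambda^{-1/2}\eps_k^2/R_{k-1}.
\end{equation}

Finally, \eqref{6.2}, \eqref{6.7}, \eqref{6.8} and $\lvert X_{k-1}(\zeta)\rvert\le\sqrt2R_{k-1}$ show that
\begin{align*}
\lvert X_k(\zeta)\rvert^2-\lvert X_{k-1}(\zeta)\rvert^2
&=\lvert U+U'\rvert^2+2\lvert X_{k-1}(\zeta)\rvert\,\nu(s)\cdot U'\\
&=\eps_k^2\bigl(1+O(\Lambda^{-1/2})\bigr).
\end{align*}
For a large absolute $\Lambda$, this lies between $\eps_k^2/2$ and $2\eps_k^2$, and also $\lvert U+U'\rvert\le2\eps_k$. This proves \eqref{6.4} and closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Fix $\Lambda$ as in Lemma~\ref{L6.1}, and take an admissible sequence, to be specified below. All constants $C$ are absolute. By \eqref{6.5},
\begin{equation}\label{6.9}
\lvert\psi_j(z)\rvert\le C\sqrt{\eps_jN_j}\,e^{-N_j(1-\lvert z\rvert)/4},
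\end{equation}
so $\Psi=\sum_j\psi_j$ is holomorphic in $\D$. With $g(t)=\sqrt t\,e^{-t/4}$,
\begin{equation}\label{6.10}
(1-\lvert z\rvert)^{1/2}\sum_j\lvert\psi_j(z)\rvert\le C\sum_j\sqrt{\eps_j}\;g\bigl(N_j(1-\lvert z\rvert)\bigr)\le C,
\end{equation}
because $\sum_jg(\Lambda^jt)$ is bounded for $t>0$. If $\eps_j\to0$, the middle expression in \eqref{6.10} tends to $0$ as $\lvert z\rvert\to1$. Indeed, each term does, and the terms with $j\ge J$ contribute at most $C\sqrt{\eps_J}$.

The set $\Psi(\D)$ has measure zero in $\C^2$. So we can choose $w_0\in\C^2$, with $\lvert w_0\rvert\le1$, such that $\Psi+w_0$ has no zeros. Then
\[
X=X_{\Psi+w_0}
\]
is a conformal minimal immersion. Its metric has the form in Lemma~\ref{L2.1}, with
\[
b=(1-\lvert z\rvert^2)\lvert\Psi+w_0\rvert^2.
\]
By \eqref{6.10}, $b\le C$. If $\eps_j\to0$, then $b\to0$ at $\partial\D$.

Next we prove properness. For $k\ge0$ consider the annulus
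\[
A_k=\{z : N_{k+1}^{-1}<1-\lvert z\rvert\le N_k^{-1}\}.
\]
These sets cover $\D$. Let $z=r\zeta\in A_k$. We compare $X(z)$ with $X_k(\zeta)$ in three steps. First, \eqref{6.10} gives
\[
\lvert X(z)-X_\Psi(z)\rvert\le C\int_0^1(1-\rho)^{-1/2}\,d\rho\le C.
\]
Second, $Q(\Psi)-Q(\Psi_k)=B(\Psi+\Psi_k,\Psi-\Psi_k)$, so \eqref{6.9} and \eqref{6.10} give
\begin{align*}
\lvert X_\Psi(z)-X_k(z)\rvert
&\le C\sum_{j>k}\int_0^r(1-\rho)^{-1/2}\sqrt{N_j}\,e^{-N_j(1-\rho)/4}\,d\rho\\
&\le C\sum_{j>k}\int_{\Lambda^{j-k-1}}^\infty t^{-1/2}e^{-t/4}\,dt\le C.
\end{align*}
Third, $\lvert\Psi_k\rvert^2\le CN_k$ by \eqref{6.9}, so $\lvert X_k(z)-X_k(\zeta)\rvert\le CN_k(1-r)\le C$. Together with \eqref{6.4}, these bounds show that
\begin{equation}\label{6.11}
\lvert X\rvert\ge R_k/\sqrt2-C\quad\text{on }A_k.
\end{equation}
Since $R_k\to\infty$, the immersion is proper, and hence complete. By Lemma~\ref{L2.1}, $\lambda_0\ge1/C$, and the spectrum is discrete if $\eps_j\to0$.

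It remains to estimate the area. For large $r$, let $k=k(r)$ be the largest index with $R_k\le2r$. By \eqref{6.11}, the set $\{\lvert X\rvert\le r\}$ is contained in $A_0\cup\dots\cup A_k$. Since $b\le C$, we obtain
\begin{equation}\label{6.12}
V(r)\le C\Lambda^{k+1},\qquad k\eps_k^2\le R_k^2\le4r^2.
\end{equation}

For part (ii), take $\eps_j=1$ for all $j$. Then $\lambda_0\ge1/C$ and $V(r)\le e^{Cr^2}$ for large $r$. Replacing $X$ by $X/\mu$ multiplies $\lambda_0$ by $\mu^2$ and changes $V(r)$ to $\mu^{-2}V(\mu r)$. Taking $\mu^2=C\lambda$ proves (ii).

For part (i), we may assume that $h$ is nondecreasing, after replacing $h(r)$ by $\inf_{r'\ge r}h(r')$. Put
\[
\eta_j=\max\bigl\{j^{-1/4},\ h(j^{1/4}/2)^{-1/4}\bigr\},\qquad
\eps_k=\sup_{j\ge1}2^{-(k-j)_+}\eta_j.
\]
This sequence is admissible, tends to $0$, and satisfies $\eps_k\ge\eta_k$. Hence the spectrum is discrete. For $k=k(r)$, \eqref{6.12} and $\eps_k^2\ge k^{-1/2}$ give $k^{1/4}/2\le r$. Therefore $\eps_k^2\ge h(r)^{-1/2}$, and \eqref{6.12} now gives $k\le4r^2h(r)^{1/2}$. Thus
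\[
\log V(r)\le Cr^2h(r)^{1/2}\le r^2h(r)\quad\text{for large }r.\qedhere
\]
\end{proof}

\begin{remark}\label{R6.1}
In the situation of part (i), let $Z(z)=\int_0^zQ(\Psi+w_0)\,d\xi$. The map $z\mapsto(z,Z(z))$ is a holomorphic embedding of $\D$ in $\C^4$, and it is proper because $\Re Z$ is. Its metric is $(1+2\lvert\Psi+w_0\rvert^4)\lvert dz\rvert^2$, so its spectrum is discrete by Lemma~\ref{L2.1}.
\end{remark}

With more dimensions available, each new term can be made orthogonal both to the current position and to all the terms near it. This is how we prove Theorem~\ref{T1.3}.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
We use the notation of Lemma~\ref{L5.2}. The parameter $D$ will be large, and constants do not depend on it.

Order the indices by increasing level, and arbitrarily within each level. Call $\beta=(j',\zeta')$ a \emph{neighbor} of $\alpha=(j,\zeta)$ if $\beta$ precedes $\alpha$ and
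\[
2^{j-j'}\le D^2,\qquad\lvert\zeta-\zeta'\rvert\le2D\,2^{-j'}.
\]
The number of neighbors of an index is at most some $n_0=n_0(D)$. We can therefore choose unit vectors $v_\alpha\in\C^{n_0+2}$ successively, so that $v_\alpha$ is orthogonal to $v_\beta$ for every neighbor $\beta$ of $\alpha$, and also to the vector $\sum_{\beta<\alpha}\varphi_\beta(\zeta)v_\beta$. Define
\[
f_0=\sum_\alpha\varphi_\alpha v_\alpha,\qquad f(z)=\bigl(z/D,\ f_0(z)\bigr).
\]
The series converges absolutely and locally uniformly, by Lemma~\ref{L5.2}(ii) and \eqref{5.1}. So $f$ is an injective holomorphic immersion.

\emph{The metric and the curvature.} If $\beta<\alpha$ both lie in $\mathcal N(z)$, then $x_j,x_{j'}\in[1/D,D]$, and both $\zeta$ and $\zeta'$ are within $D2^{-j'}$ of $z$. So $\beta$ is a neighbor of $\alpha$. Hence the vectors $v_\alpha$ with $\alpha\in\mathcal N(z)$ are orthonormal.

Let $F=(\varphi_\alpha)_\alpha$, a holomorphic map into a Hilbert space of sequences. By Lemma~\ref{L5.2}(iii), the Gram matrix of the two vectors
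\[
(1-\lvert z\rvert^2)f'(z),\qquad(1-\lvert z\rvert^2)^2f''(z)
\]
differs by $O(1/D)$ from the corresponding Gram matrix for $F$, and the latter is bounded. By Lemma~\ref{L5.2}(i), $F$ induces the metric $(1-\lvert z\rvert^2)^{-2}\lvert dz\rvert^2$, which has curvature $-4$. The curvature of a holomorphic curve is
\[
K=-2\,\frac{\lvert f'\rvert^2\lvert f''\rvert^2-\lvert\langle f'',f'\rangle\rvert^2}{\lvert f'\rvert^6},
\]
and the same formula applies to $F$. The factors $1-\lvert z\rvert^2$ cancel in this expression. Hence $(1-\lvert z\rvert^2)\lvert f'\rvert=1+O(1/D)$ and $K=-4+O(1/D)$, uniformly on $\D$.

\emph{The distance from the origin.} For $\alpha=(j,\zeta)$ let
\[
g_\alpha=\sum_{\beta<\alpha}\langle v_\beta,v_\alpha\rangle\varphi_\beta.
\]
By the choice of $v_\alpha$, we have $g_\alpha(\zeta)=0$, and the neighbors of $\alpha$ do not contribute to the sum. Lemma~\ref{L5.2}(ii) and \eqref{5.1} give $\lvert g_\alpha'\rvert\le C2^j$ on $\overline\D$.

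This bound improves at points $w\in\overline\D$ with $\lvert w-\zeta\rvert\le D2^{-j}$. An earlier index $\beta=(j',\zeta')$ which is not a neighbor has either $2^{j'}<2^j/D^2$ or $d_\beta(w)>D$. Summing over both kinds gives $\lvert g_\alpha'(w)\rvert\le C2^j/D$.

Now integrate along the segment from $\zeta$ to $z$. If $2^j\lvert z-\zeta\rvert\le D$, we get $\lvert g_\alpha(z)\rvert\le Cd_\alpha(z)/D$. Otherwise $d_\alpha(z)>D$ and $\lvert g_\alpha(z)\rvert\le Cd_\alpha(z)$. In both cases $\lvert g_\alpha(z)\rvert\le Cd_\alpha(z)^2/D$. Expanding $\lvert f_0\rvert^2$ and using Lemma~\ref{L5.2} and \eqref{5.1}, we find
\[
\bigl\lvert\lvert f_0\rvert^2-\ell\bigr\rvert\le2\sum_\alpha\lvert\varphi_\alpha\rvert\,\lvert g_\alpha\rvert
\le\frac CD\sum_\alpha d_\alpha^{-4}\le\frac CD\sum_{j\ge0}(1+x_j)^{-2}\le\frac CD(1+\ell).
\]
So \eqref{1.2} holds for large $D$. In particular $f$ is proper, and therefore an embedding.

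\emph{The spectrum and the growth rate.} Lemma~\ref{L2.1} gives $\lambda_0\ge(1+\delta)^{-2}$. If $a>(1-\delta)^{-1}$, then by \eqref{1.2}
\[
I_a:=\int_\D e^{-a\lvert f\rvert^2}\lvert f'\rvert^2\,dx\,dy
\le4e^{a\delta}\int_\D(1-\lvert z\rvert^2)^{a(1-\delta)-2}\,dx\,dy<\infty.
\]
For $k\ge1$, the product of $k$ copies of $f$ is a proper minimal embedding of real dimension $m=2k$. It satisfies $V(r)\le e^{ar^2}I_a^k$, so its Gaussian growth rate is at most $(1-\delta)^{-1}$. The bottom of the spectrum is additive under Riemannian products, so for this product
\[
\lambda_\ess\ge\lambda_0\ge\frac m2(1+\delta)^{-2}.
\]
The case $k=1$ gives the stated bound on $\gamma$. Letting $\delta\to0$ shows that the constant $m/2$ in Theorem~\ref{T1.1}(i) cannot be lowered.
\end{proof}

\end{document}
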